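\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the mod 4 Kawauchi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant recently proved that the Conway polynomial of an amphicheiral knot is congruent modulo $4$ to a product $f(z)f(-z)$. His proof uses the geometric decomposition of the knot exterior and a tower of quotient links. We obtain the congruence in a few lines by subtracting two known specializations of the Links--Gould polynomial. The argument treats both kinds of amphicheirality at once, uses no geometry, and gives formulas for $f$ and for the error term. We also give a short proof of Conant's stronger integral identity for positive amphicheiral knots.
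\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture}
A knot $K\subset S^3$ is \emph{amphicheiral} if some orientation-reversing diffeomorphism of $S^3$ carries it to itself. It is \emph{positive} or \emph{negative} amphicheiral if this map can be chosen to preserve or to reverse the direction of $K$, and \emph{strongly} so if the map can also be chosen to be an involution. We put
\[
z=t^{1/2}-t^{-1/2},\qquad u=t+t^{-1},\qquad w=z^2=u-2,
\]
and normalize the Alexander polynomial $\Delta_K(t)$ to equal the Conway polynomial $\nabla_K(z)\in\Z[w]$.

Kawauchi \cite{Kaw} conjectured that $\nabla_K(z)=f(z)f(-z)$, with $f\in\Z[z]$, whenever $K$ is amphicheiral. This holds for strongly amphicheiral knots by Hartley and Kawauchi \cite{HK} and for negative amphicheiral knots by Hartley \cite{Har}, but Ermotti, Quach Hongler and Weber \cite{EHW} showed that it fails in general. Conant \cite{C1} conjectured a statement equivalent to its reduction modulo $4$. After the case of symmetric braid closures was settled in \cite{CM}, he proved the conjecture in \cite{C2}.

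\begin{theorem}[Conant; Corollary~\ref{cor:mod4}]\label{thm:A}
If $K$ is amphicheiral, then $\nabla_K(z)\equiv f(z)f(-z)\pmod 4$ for some $f\in\Z[z]$.
\end{theorem}

\subsection{Main results}
Our main contribution is a direct proof of Theorem~\ref{thm:A}. The Links--Gould polynomial of a knot can be written as $\sum_kF_k\,q^k$ with $F_k\in\Z[u]$, in such a way that mirror image exchanges $F_k$ with $F_{-k}$. Its values at $q=1$ and $q=i$ are known to be $\Delta_K(t)^2$ and $\Delta_K(-t^2)$. Comparing them gives the following identity, in which $f_K$ is computed from $\nabla_K$ by a substitution.

\begin{theorem}[Theorem~\ref{thm:identity}]\label{thm:B}
For every knot $K$,
\[
\nabla_K(z)=f_K(z)f_K(-z)-2\sum_{k\equiv2\ (\mathrm{mod}\ 4)}F_k(iz).
\]
\end{theorem}

For an amphicheiral knot the terms $k$ and $-k$ are equal, and Theorem~\ref{thm:A} follows. The whole proof is in \S\ref{sec:mod4}. Its only inputs are four published properties of the Links--Gould polynomial, each valid for all knots.

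In \cite{C2} the congruence is deduced from an identity over $\Z$, which we also reprove. For odd $\ell>0$ let
\[
[\ell]=t^{-(\ell-1)/2}(1+t+\dots+t^{\ell-1})\in\Z[w],\qquad \eps_\ell=(-1)^{(\ell-1)/2}.
\]
By a \emph{rotary reflection} we mean an orientation-reversing diffeomorphism $g$ of $S^3$ of order $2^a$ with $a\ge2$. Its \emph{axis} is the fixed set of the involution $g^{2^{a-1}}$.

\begin{theorem}[Conant; \S\S\ref{sec:rotary}--\ref{sec:companions}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item If a rotary reflection preserves the oriented knot $K$, and $\ell>0$ is the linking number of $K$ with the axis, then $\ell$ is odd and $\eps_\ell[\ell]\nabla_K=M^2-4E^2$ for some $M,E\in\Z[w]$.
\item If $K$ is any positive amphicheiral knot, there are finitely many odd positive integers $\ell_j,m_j$ and there are $M,E\in\Z[w]$ such that
\[
\Big(\prod_j\eps_{\ell_j}[m_j\ell_j]\Big)\nabla_K=\Big(\prod_j[m_j]\Big)(M^2-4E^2).
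\]
The $\ell_j$ are axis linking numbers and the $m_j$ are winding numbers of $K$ in companion tori.
\end{enumerate}
In both cases $M$ is odd at $w=0$.
\end{theorem}

Theorems~\ref{thm:A} and~\ref{thm:C} make up the main theorem of \cite[Theorem~7.6]{C2}, apart from two clauses that quote \cite{Har} and \cite{HK}.

Our proof of Theorem~\ref{thm:C} is a shortening of Conant's, and it still uses hyperbolic geometry. It takes one quotient instead of a tower, and Murasugi's formula for a knot of period $2$ replaces the twisted torsion argument. One lemma gives both the normal form of the link polynomial and the oddness of the winding numbers. The geometrization of finite group actions is not needed. Since Theorem~\ref{thm:A} is proved directly, neither is the algebra of split polynomials over $\Z/4$.

\subsection*{Acknowledgments}
The device of comparing two values of a palindromic polynomial modulo $4$ comes from \cite{CM} and \cite{C2}, where the variable is the meridian of a symmetry axis. What we believe to be new is its application to the variable $q$, which is available without an axis. The normal form in Lemma~\ref{lem:link} and its use in \S\ref{sec:rotary} are from \cite{C2}. The oddness in that lemma and the reduction in \S\ref{sec:companions} go back to Hartley \cite{Har}; see also \cite[Theorem~2.6]{CM}.

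\section{Splitting modulo 4}\label{sec:mod4}

Let $\LG_K(t_0,t_1)$ be the Links--Gould polynomial \cite{LG,DKL} of a knot $K$, and let $\bar K$ be the mirror image of $K$. We use the following facts. They are collected, in these variables, in \cite[Introduction, Remark~1.4 and Proposition~2.5]{K2}.
\begin{enumerate}
\item[(L1)] $\LG_K\in\Z[t_0^{\pm1},t_1^{\pm1}]$ \cite{Ish}.
\item[(L2)] $\LG_K$ is symmetric in $t_0,t_1$ and independent of the orientation of $K$, and $\LG_{\bar K}(t_0,t_1)=\LG_K(t_0^{-1},t_1^{-1})$ \cite{DKL}.
\item[(L3)] $\LG_K(t,t^{-1})=\Delta_K(t)^2$ \cite{K1,KPM}.
\item[(L4)] $\LG_K(t,-t^{-1})=\Delta_K(t^2)$ \cite{Ish,DIL}.
\end{enumerate}

By (L1) and the symmetry in (L2), we may write
\[
\LG_K(qt,qt^{-1})=\sum_{k\in\Z}F_k(u)\,q^k,\qquad F_k\in\Z[u].
\]
This substitution sends $t_0^at_1^b$ to $q^{a+b}t^{a-b}$. Hence $F_k$ is an even polynomial when $k$ is even and an odd polynomial when $k$ is odd. By (L2), passing to $\bar K$ replaces $F_k$ by $F_{-k}$.

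Write $\nabla_K(z)=C(z^2)$, so that $\Delta_K(t)=C(u-2)$. Define integer polynomials $\alpha$, $\beta$ and $f_K$ by
\[
C(u-2)=\alpha(u^2)+u\,\beta(u^2),\qquad f_K(z)=\alpha(-z^2)+z\,\beta(-z^2).
\]

\begin{theorem}\label{thm:identity}
For every knot $K$,
\[
\nabla_K(z)=f_K(z)f_K(-z)-2\sum_{k\equiv2\ (\mathrm{mod}\ 4)}F_k(iz).
\]
\end{theorem}

\begin{proof}
Set $q=1$ and use (L3). Then set $q=i$ and use (L4), noting that $it^{-1}=-(it)^{-1}$. This gives
\[
\sum_kF_k(u)=C(u-2)^2,\qquad \sum_ki^kF_k(u)=\Delta_K(-t^2)=C(-u^2).
\]
Taking the even part in $u$ of each equation gives
\[
\sum_{k\text{ even}}F_k(u)=\alpha(u^2)^2+u^2\beta(u^2)^2,\qquad
\sum_{k\text{ even}}(-1)^{k/2}F_k(u)=C(-u^2).
\]
Subtracting, we obtain an identity of polynomials in $u$:
\[
C(-u^2)=\alpha(u^2)^2+u^2\beta(u^2)^2-2\sum_{k\equiv2\ (\mathrm{mod}\ 4)}F_k(u).
\]
Now substitute $iz$ for the indeterminate $u$.
\end{proof}

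\begin{corollary}\label{cor:mod4}
If $K$ is amphicheiral, then
\[
\nabla_K(z)=f_K(z)f_K(-z)-4\big(F_2(iz)+F_6(iz)+F_{10}(iz)+\cdots\big).
\]
In particular $\nabla_K(z)\equiv f_K(z)f_K(-z)\pmod4$.
\end{corollary}

\begin{proof}
Here $F_k=F_{-k}$, and $k\mapsto-k$ pairs off the integers congruent to $2$ modulo $4$. Each $F_k(iz)$ that occurs lies in $\Z[z^2]$, because $F_k$ is even.
\end{proof}

This proves Theorems~\ref{thm:A} and~\ref{thm:B}. The next three sections concern only Theorem~\ref{thm:C}.

\section{Conventions on link polynomials}\label{sec:conventions}

The symbol $\doteq$ denotes equality up to a signed monomial. The ring $\Z[w]=\Z[u]$ consists of the Laurent polynomials fixed by $t\mapsto t^{-1}$. It is therefore preserved by every substitution $t\mapsto t^m$, and two of its elements related by $\doteq$ agree up to sign.

Let $L=K\cup A$ be a two-component link with $\ell=|\lk(K,A)|>0$. Its Alexander polynomial is $\Delta_L(t,y)$, where $t$ and $y$ are the meridians of $K$ and $A$. Torres \cite{Tor} proved that
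\begin{equation}\label{eq:torres}
\Delta_L(t^{-1},y^{-1})\doteq\Delta_L(t,y),\qquad
\Delta_L(t,1)\doteq(1+t+\dots+t^{\ell-1})\,\Delta_K(t),
\end{equation}
with the corresponding formula for $\Delta_L(1,y)$.

Suppose that a knot $K$ is preserved by the half-turn about an unknotted circle $A$ disjoint from $K$. Let $L'=K'\cup A'$ be the image of $K\cup A$ in the quotient $3$-sphere. Then $\lk(K',A')=\lk(K,A)$, and this number is odd because $K$ is connected. Murasugi's formula \cite{Mur} reads
\begin{equation}\label{eq:murasugi}
\Delta_K(t)\doteq\Delta_{K'}(t)\,\Delta_{L'}(t,-1).
\end{equation}

Finally, we use the theorem of Hartley and Kawauchi \cite{HK} that the Alexander polynomial of a strongly positive amphicheiral knot is a square in $\Z[w]$.

\section{Rotary reflections}\label{sec:rotary}

\begin{lemma}\label{lem:link}
Let $L=K\cup A$ have $\ell=|\lk(K,A)|>0$, and suppose that an orientation-reversing homeomorphism of $S^3$ maps each component to itself. Then $\ell$ is odd, and
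\[
\Delta_L(t,y)\doteq Q(t+t^{-1},\,y+y^{-1})\qquad\text{for some }Q\in\Z[u,v].
\]
\end{lemma}

\begin{proof}
Since $\ell\ne0$, the homeomorphism reverses exactly one component, so it inverts exactly one meridian. Together with \eqref{eq:torres}, this shows that inverting either variable alone changes $\Delta_L$ by a signed monomial.

Multiply $\Delta_L$ by powers of $t^{1/2}$ and $y^{1/2}$ so that, in each variable, the highest and lowest exponents are opposite. Call the result $D$. Inverting either variable now changes $D$ at most by a sign, and the sign is $+$ because $D(1,1)=\pm\ell\neq0$.

If the exponents of $y$ in $D$ lay in $\frac12+\Z$, the terms of $D$ would pair off under $y\mapsto y^{-1}$, and $D(t,1)$ would vanish modulo $2$. This contradicts \eqref{eq:torres}, since $1+\dots+t^{\ell-1}$ and $\Delta_K$ are both nonzero modulo $2$. The same reasoning applies to $t$. So all exponents are integers, and $D$ is an integer polynomial in $t+t^{-1}$ and $y+y^{-1}$.

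In particular $D(t,1)$, like $\Delta_K$, has even breadth. By \eqref{eq:torres} the two breadths differ by $\ell-1$, so $\ell$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Let $g$ be the rotary reflection, of order $2^a$, and let $r=g^{2^{a-1}}$. By the Lefschetz theorem $g$ has a fixed point $x$. Thus $r$ is an orientation-preserving involution with a fixed point, and by Smith theory and Waldhausen's theorem \cite{Wal} it is the half-turn about an unknotted circle $A$.

The map $g$ commutes with $r$, so it preserves $A$. Its derivative at $x\in A$ has determinant $-1$ and order $2^a\ge4$, so its only real eigenvalue is $-1$. Hence $g$ reverses $A$, and $K\neq A$. Therefore $r|_K$ is a nontrivial orientation-preserving involution of a circle. Such a map is free, so $K\cap A=\emptyset$.

As recalled in \S\ref{sec:conventions}, the quotient link $L'=K'\cup A'$ has linking number $\ell$, which is odd. The map $g$ descends to the quotient, so Lemma~\ref{lem:link} gives a polynomial $Q$ for $L'$. By \eqref{eq:torres} and \eqref{eq:murasugi},
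\[
[\ell]\,\Delta_K\doteq\Delta_{L'}(t,1)\,\Delta_{L'}(t,-1)\doteq Q(u,2)\,Q(u,-2).
\]
Separating the even and odd powers of $v$ gives $Q(u,\pm2)=M\pm2E$ with $M,E\in\Z[w]$. Hence $\delta[\ell]\nabla_K=M^2-4E^2$ for a sign $\delta$. At $w=0$ the left side is $\delta\ell$. So $M$ is odd there and $\delta\ell\equiv1\pmod4$, which means that $\delta=\eps_\ell$.
\end{proof}

\section{Companions}\label{sec:companions}

We recall the standard description of a nontrivial knot $K$ as a splice \cite{Bud}. Let $Y$ be the JSJ piece of the exterior of $K$ that contains the boundary torus. The rest of the exterior consists of the exteriors $X_1,\dots,X_n$ of companion knots $J_1,\dots,J_n$, where $n\ge0$. Each $X_k$ has fewer JSJ tori than the exterior of $K$.

Replace each $X_k$ by a solid torus whose meridian is the Seifert longitude of $J_k$, and let $A_k$ be its core. The result is again $S^3$, in which $Y$ is the exterior of a link $K_0\cup A_1\cup\dots\cup A_n$. Either $Y$ is hyperbolic, or $K_0$ is a torus knot or the unknot. The winding number of $K$ about $J_k$ is $d_k=|\lk(K_0,A_k)|$, and Seifert's satellite formula \cite{Sei} gives
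\begin{equation}\label{eq:satellite}
\Delta_K(t)=\Delta_{K_0}(t)\prod_{k=1}^n\Delta_{J_k}(t^{d_k}).
\end{equation}

\begin{proposition}\label{prop:reduction}
If $K$ is positive amphicheiral, then
\[
\Delta_K(t)=P^2\prod_j\Delta_{K_j}(t^{m_j}),
\]
where $P\in\Z[w]$, each $K_j$ is an oriented knot preserved by a rotary reflection, and each $m_j$ is odd.
\end{proposition}

\begin{proof}
We may assume that $K$ is nontrivial, and we induct on the number of JSJ tori. Let $h$ reverse the orientation of $S^3$ and preserve the oriented knot $K$. By uniqueness of the JSJ decomposition, we may assume that $h$ preserves $Y$ and permutes the $X_k$. After replacing $h$ by an odd power, each cycle of this permutation has length one or even length. Since $h$ respects Seifert longitudes, $h|_Y$ extends to an orientation-reversing map of $S^3$ that preserves the oriented knot $K_0$ and permutes the $A_k$. We examine the factors of \eqref{eq:satellite}.

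\emph{Cycles of even length.} Along a cycle, $\Delta_{J_k}$ and $d_k$ are constant. So the cycle contributes a square.

\emph{Fixed companions.} Suppose that $h(X_k)=X_k$. If $d_k=0$, the factor is $1$. Otherwise $d_k$ is odd, by Lemma~\ref{lem:link} applied to $K_0\cup A_k$. The map $h$ preserves the solid torus $V$ complementary to $X_k$ and fixes the nonzero class $[K]\in H_1(V)\cong\Z$. It therefore preserves the oriented core $J_k$ up to isotopy, so $J_k$ is positive amphicheiral. Apply the inductive hypothesis to $J_k$ and substitute $t^{d_k}$ for $t$.

\emph{The pattern.} The knot $K_0$ is amphicheiral, and nontrivial torus knots are not. So either $\Delta_{K_0}=1$ or $Y$ is hyperbolic. In the second case, Mostow rigidity lets us isotope $h|_Y$ to an isometry, which has finite order. This isometry acts on the boundary tori by Euclidean isometries and permutes the meridians of the link. Hence it extends over the solid tori to a diffeomorphism of $S^3$ of finite order, which reverses orientation and preserves the oriented knot $K_0$. An odd power of it has order $2^a$ with $a\ge1$. If $a=1$, then $\Delta_{K_0}$ is a square by \cite{HK}. If $a\geq2$, we take $K_0$ to be one of the $K_j$, with $m_j=1$.
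\end{proof}

By construction, $m_j$ is the winding number of $K$ in a companion solid torus, where a tubular neighborhood of $K$ is allowed.

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Apply part (1) to each $K_j$ in Proposition~\ref{prop:reduction}, with axis linking number $\ell_j$, and substitute $t^{m_j}$ for $t$. This turns $[\ell_j]$ into $[m_j\ell_j]/[m_j]$, so
\[
\eps_{\ell_j}[m_j\ell_j]\,\Delta_{K_j}(t^{m_j})=[m_j]\,(M_j^2-4E_j^2),\qquad M_j,E_j\in\Z[w].
\]
Multiply these equations together and then multiply by $P^2$. The set of polynomials $M^2-4E^2$ contains the squares, and it is closed under products because
\[
(M^2-4E^2)(M'^2-4E'^2)=(MM'+4EE')^2-4(ME'+M'E)^2.
\]
This gives the stated identity. At $w=0$ its left side is odd, so $M$ is odd there.
\end{proof}

\section{Examples}

The Links--Gould polynomials below are taken from the table in \cite{DKL}.

\subsection{The figure-eight knot}
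Here $\nabla_K=1-z^2$, so $C(u-2)=3-u$ and $f_K=3-z$. The nonzero coefficients are
\[
F_0=u^2+5,\qquad F_{\pm1}=-3u,\qquad F_{\pm2}=2,
\]
and Corollary~\ref{cor:mod4} reads $1-z^2=(3-z)(3+z)-4\cdot2$. The knot is also preserved by a rotary reflection of order $4$ with $\ell=3$, and Theorem~\ref{thm:C}(1) takes the form $-(w+3)(1-w)=(w+1)^2-4$.

\subsection{The trefoil}
Here $\nabla_K=1+z^2$ and $f_K=z-1$. For one of the two trefoils the nonzero coefficients are
\[
F_0=1,\qquad F_1=F_3=-u,\qquad F_2=u^2.
\]
Theorem~\ref{thm:identity} reads $1+z^2=(1-z^2)+2z^2$. The term $F_2$ has no partner, and the error is divisible by $2$ but not by $4$.

\section{Questions}

\begin{question}
Put $\theta_K(z)=\sum_{k\text{ even}}\frac k2F_k(iz)\in\Z[z^2]$. Then $\theta_{\bar K}=-\theta_K$, and Theorem~\ref{thm:identity} gives $\nabla_K\equiv f_K(z)f_K(-z)+2\theta_K\pmod 4$ for every knot. Conant \cite{C1,C2} predicts that the obstruction to splitting lifts to integer-valued Vassiliev invariants of degrees $4n-1$ that change sign under mirror image. Can these be extracted from $\theta_K$?
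\end{question}

\begin{question}
The Links--Gould polynomial ignores the orientation of a knot, whereas Theorem~\ref{thm:C}(2) depends on it. Is there nevertheless a proof of that identity which avoids hyperbolic geometry?
\end{question}

\end{document}
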